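\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathbf f}
\newcommand{\uu}{\mathbf u}
\newcommand{\UU}{\mathbf U}
\newcommand{\vv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Prime solutions and the cost of linear equations]{Prime solutions to equations of differing degrees:\\ the cost of the linear equations}
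\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the prime solutions of $r_1$ linear equations of finite complexity together with $R$ equations of degrees between $2$ and $d$. Birch ranks of size $2r_1+O_{d,R}(1+r_1^{d/(d+1)})$ suffice, and the coefficient $2$ is best possible. Ranks of size $2r_1+O_{d,R}(1)$ suffice for almost all constant terms. They suffice for all constant terms if each non-trivial combination of the linear equations involves at least $r_1+3$ variables.
\end{abstract}

\maketitle

Overview. Consider a system of integer polynomials with $r_\ell$ members of degree $\ell$ for $1\le\ell\le d$. S. Yamagishi \cite{Y} counted its prime zeros when the Birch rank $\cB_\ell$ in each degree exceeds a tower-type function of $d,r_d,\ldots,r_1$. We obtain explicit conditions whose dependence on $r_1$ is asymptotically sharp. In degree $1$ we ask only for $\cB_1\ge3$; the value $2$ would include the twin prime problem. In degree $\ell\ge2$ we ask for $(2+\varepsilon)r_1$ plus a term that is independent of $r_1$ and of the number of equations of degree above $\ell$. The proof combines the circle method with the Gowers uniformity of the primes.

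\section{Introduction}

Fix $d\ge2$ and a system $\ff=(\ff_d,\ldots,\ff_1)$ in $\Z[x_1,\ldots,x_n]$, where $\ff_\ell$ consists of $r_\ell$ polynomials of degree $\ell$ and $r_d\ge1$. Put
$$
R_\ell=r_2+\cdots+r_\ell,\qquad R=R_d,\qquad D=\sum_{\ell=2}^d\ell r_\ell .
$$
For $\bt=(\bt_d,\ldots,\bt_2)\in\Z^R$ we study the prime solutions of
\begin{equation}\label{system}
\ff_1(\mathbf x)=\mathbf 0,\qquad \ff_\ell(\mathbf x)=\bt_\ell\quad(2\le\ell\le d).
\end{equation}

Purely linear systems were treated by B. Green, T. Tao and T. Ziegler \cite{GT,GT2,GTZ}. Their asymptotic formula holds for every system of finite complexity, that is, whenever no non-trivial combination of the equations involves fewer than three variables. In higher degree, diagonal systems go back to L. K. Hua \cite{H}, and general systems of one degree to B. Cook and \'A. Magyar \cite{CM}. Yamagishi \cite{Y} then allowed the degrees to differ.

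We recall the notation of his theorem. Write $\mathbf F_\ell$ for the degree $\ell$ part of $\ff_\ell$. For $\ell\ge2$ the \emph{Birch rank} $\cB_\ell=\cB_\ell(\ff_\ell)$ is the codimension in $\C^n$ of the set where the Jacobian matrix of $\mathbf F_\ell$ has rank less than $r_\ell$. The rank $\cB_1$ is the least number of variables occurring in a non-trivial rational combination of the forms $\mathbf F_1$. When $r_\ell=0$, all ranks in degree $\ell$ are taken to be infinite. With $\Lambda$ the von Mangoldt function, let $\mathcal M_\ff(X;\bt)$ be the sum of $\Lambda(x_1)\cdots\Lambda(x_n)$ over the solutions of \eqref{system} in $[1,X]^n$.

\begin{thm}[{\cite[Theorem 1.2]{Y}}]\label{old}
If each of $\cB_1,\ldots,\cB_d$ is large enough in terms of $d,r_d,\ldots,r_1$, then there are constants $\mathcal C(\ff)$ and $c>0$ with
$$
\mathcal M_\ff(X;\mathbf 0)=\big(\mathcal C(\ff)+O((\log X)^{-c})\big)X^{n-r_1-D}.
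$$
\end{thm}

The ranks needed here are of tower type. Later work gives much smaller bounds when $r_1=0$. Yamagishi \cite{Y2} obtained an exponential bound for one form. J. Liu and L. Zhao \cite{LZ} treated non-singular systems of forms of degree $d$ with $n\ge d^24^{d+2}R^5$, and J. Liu and S. Xie \cite{LX1,LX2} reached the same bound for differing degrees. For one non-singular form of degree $d\ge4$, Y. Diao and Yamagishi \cite{DY} need only $n\ge24d^42^d$. One cannot reduce to these results by solving the linear equations, since the eliminated variables must also be prime.

Our main result follows. The quantity $\mathcal C(\ff;\bt,X)$ is the product of local densities defined in \eqref{defC}. It is bounded, and $\mathcal C(\ff)=\mathcal C(\ff;\mathbf 0,X)$ is independent of $X$.

\begin{thm}\label{main}
Let $k\ge1$ be an integer. Suppose that $\cB_1\ge3$ and
\begin{equation}\label{hyp}
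\cB_\ell\ \ge\ 2r_1+\frac{2r_1}{k}+d\Big(\frac{4000kd}{\ell}\Big)^{\ell}r_\ell R_\ell\qquad(2\le\ell\le d).
\end{equation}
Then for every $A>0$ we have, uniformly in $\bt$,
\begin{equation}\label{HL}
\mathcal M_\ff(X;\bt)=\big(\mathcal C(\ff;\bt,X)+O((\log X)^{-A})\big)X^{n-r_1-D}.
\end{equation}
If $\cB_1>2+r_1/k$, the term $2r_1/k$ may be omitted from \eqref{hyp}.
\end{thm}

We have $\mathcal C(\ff)>0$ when $\ff$ has a non-singular zero in $(\Z_p^\times)^n$ for all $p$ and $(\mathbf F_d,\ldots,\mathbf F_1)$ has one in $(0,1)^n$. The last term of \eqref{hyp} is at most $d(4000k)^dR^2$. Taking $k=1$ or $k=\lceil(r_1+1)^{1/(d+1)}\rceil$ gives the following.

\begin{cor}\label{cor}
The formula \eqref{HL} holds in each of the following cases, where $\ell$ runs from $2$ to $d$:
\begin{enumerate}
\item $\cB_1\ge3$ and $\cB_\ell\ge4r_1+d\,4000^dR^2$;
\item $\cB_1\ge3$ and $\cB_\ell\ge2r_1+2d\,8000^dR^2(r_1+1)^{d/(d+1)}$;
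\item $\cB_1\ge r_1+3$ and $\cB_\ell\ge2r_1+d\,4000^dR^2$.
\end{enumerate}
\end{cor}

The formula can fail when $\cB_2=2r_1$, however large $\cB_1$ is (see Section \ref{concl}). The strongest statement to hope for is therefore that $\cB_1\ge3$ and $\cB_\ell\ge2r_1+O_{d,R}(1)$ suffice. We do not prove this for every $\bt$, but we prove it for almost every $\bt$. Note that only $O(X^D)$ vectors $\bt$ admit a solution in $[1,X]^n$.

\begin{thm}\label{almost}
Suppose that $\cB_1\ge3$ and $\cB_\ell\ge2r_1+5d^48^dR^2$ for $2\le\ell\le d$. Then for every $A>0$ the formula \eqref{HL} holds for all but $O(X^D(\log X)^{-A})$ vectors $\bt\in\Z^R$.
\end{thm}

When $r_1=0$, our bounds improve on those of \cite{LZ,LX2} in $R$, and they apply to singular and inhomogeneous systems. They are weaker than those of \cite{LZ,LX2,DY} in $d$.

After solving the linear equations, we have $n$ linear forms on a variety of large rank. We sort the forms into a few classes and remove one class with each use of the Cauchy--Schwarz inequality, as in the generalised von Neumann theorem of \cite{GT}. This leads to a weighted count of parallelepipeds inside the variety. Such parallelepipeds have been used over finite fields, for instance in \cite{KZ}. We estimate the count by descending through the degrees, in the manner of W. M. Schmidt \cite{S} and of T. D. Browning and D. R. Heath-Brown \cite{BH}. The primes enter through a theorem of J. Leng \cite{L}.

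Section \ref{ranks} contains lemmas on ranks, and Section \ref{decomp} constructs the classes. Section \ref{setup} states two propositions that imply our theorems. These are proved in Sections \ref{uniform} and \ref{major}, using the estimates of Section \ref{tech}. We finish the proofs and discuss sharpness in Section \ref{concl}.

Throughout, $X\ge3$, $\cL=\log X$, $e(x)=e^{2\pi ix}$ and $[K]=\{1,\ldots,K\}$. We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the distance to the nearest integer vector, and $\E$ for an average. Also $\binom K{\le\ell}=\sum_{j\le\ell}\binom Kj$ and $\Delta_hg(y)=g(y+h)-g(y)$. Implied constants, and exponents denoted by $C$, may depend on $\ff$, $k$ and $A$, but not on $X$ or $\bt$.

\section{Rank lemmas}\label{ranks}

Let $2\le\ell\le d$. For a system $\mathbf G$ of $r$ forms of degree $\ell$ on a complex vector space $E$, put
$$
\fb(\mathbf G)=\min_{\lambda\in\C^r\setminus0}\codim\{x\in E:\nabla(\lambda\cdot\mathbf G)(x)=0\}.
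$$
For a multilinear map $T:E_1\times\cdots\times E_\ell\to\C^r$, put
$$
\gr(T)=\min_{\lambda\in\C^r\setminus0}\codim\{(h_1,\ldots,h_{\ell-1}):\lambda\cdot T(h_1,\ldots,h_{\ell-1},\cdot)=0\}.
$$
For $r=1$ this is the geometric rank of \cite{KMZ}. The \emph{polarisation} of a system $\mathbf g$ of polynomials of degree at most $\ell$ is the multilinear map
$$
\Gamma(h_1,\ldots,h_\ell)=\partial_{h_1}\cdots\partial_{h_\ell}\mathbf g=\Delta_{h_1}\cdots\Delta_{h_\ell}\mathbf g .
$$
We shall often use the fact that $c$ homogeneous equations lower the dimension of a cone by at most $c$. The first lemma collects known properties; see \cite{B,KMZ}.

\begin{lem}\label{basic}
\begin{enumerate}
\item We have $\fb(\mathbf G)\ge\cB_\ell(\mathbf G)$. Restriction to a subspace of codimension $c$ lowers $\fb$ by at most $2c$.
\item The rank $\gr(T)$ does not depend on the order of the factors. Restricting one factor to a subspace of codimension $c$ lowers it by at most $c$.
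\item The polarisation $\Gamma$ of $\mathbf G$ satisfies $\gr(\Gamma)\ge\fb(\mathbf G)$.
\item As a system of $r$ forms on $E_1\oplus\cdots\oplus E_\ell$, the map $T$ has Birch rank at least $\gr(T)-r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a singular point of $\lambda\cdot\mathbf G$ the Jacobian has rank less than $r$. The singular locus of the restriction of $\lambda\cdot\mathbf G$, once cut by $c$ further partial derivatives, lies in the original singular locus. So its dimension grows by at most $c$, while the ambient dimension falls by $c$.

(2) Fix $\lambda$ and two of the factors. Let $Z_\rho$ be the set of values of the other arguments for which the resulting bilinear form has rank $\rho$. Whichever of the two factors is placed last, the codimension in question is $\min_\rho(\rho+\codim Z_\rho)$. Restricting the last factor discards $c$ equations.

(3) The diagonal $h_1=\cdots=h_{\ell-1}$ is cut out by $(\ell-2)\dim E$ equations. It meets the variety defining $\gr$ in the singular locus of $\lambda\cdot\mathbf G$.

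(4) Where the Jacobian has rank less than $r$, we have $\lambda\cdot T(h_1,\ldots,h_{\ell-1},\cdot)=0$ for some $\lambda\in\mathbb P^{r-1}$.
\end{proof}

Coordinate restrictions of a single tensor are studied in \cite{BC,M}. We need a statement that holds for all $\lambda$ at once.

\begin{lem}\label{random}
Suppose that $\gr(T)\ge2b$, with $b$ a positive integer. Delete the members of a basis $(e_i)$ of $E_\ell$ independently, each with probability at most $1/(8d)$. Let $T'$ be the restriction of $T$ to the span of the remaining vectors. Then $\gr(T')>b-r$ with probability at least $1-2^{-b}$.
\end{lem}

\begin{proof}
On $W=\C^r\times E_1\times\cdots\times E_{\ell-1}$ consider the forms $p_i(\lambda,h)=\lambda\cdot T(h,e_i)$, which have degree $\ell$. A \emph{state} is a pair $(Z,S)$, where $S$ is a set of indices and $Z\subseteq W$ is a closed irreducible variety. We require that $\codim Z\le b$, that $Z\not\subseteq\{\lambda=0\}$, and that $Z$ is stable under scaling of $h$.

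If $|S|<b$, then some $p_i$ with $i\notin S$ does not vanish on $Z$. To see this, take a non-empty fibre of $Z$ over some $\lambda\ne0$. It is a cone of codimension at most $b$. If the claim failed, imposing $p_i=0$ for $i\in S$ on this cone would give $\gr(T)\le b+|S|<2b$.

Let $i$ be the least such index. We allow two kinds of move. The first leads to $(Z,S\cup\{i\})$. The second leads to any state $(Z',S)$ in which $Z'$ is a component of $Z\cap\{p_i=0\}$; such components are again stable under scaling.

Start at $(W,\emptyset)$ and stop when $|S|=b$. A complete run has $b$ moves of the first kind and at most $b$ of the second, so the kinds can be ordered in at most $\binom{2b}b$ ways. For each ordering, B\'ezout's inequality bounds the sum of the degrees of the final varieties by $d^b$. Hence there are at most $(4d)^b$ final sets $S$. The probability that one of them is entirely deleted is at most $(4d)^b(8d)^{-b}=2^{-b}$.

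Now suppose that $\gr(T')\le b-r$. Then all the retained $p_i$ vanish on an irreducible variety $Z^*=\{\lambda_0\}\times Z_0$ of codimension at most $b$, with $\lambda_0\ne0$. Make the first kind of move whenever $e_i$ is deleted. Otherwise move to a component containing $Z^*$. This run ends at a set $S$ that is entirely deleted.
\end{proof}

From now on $\uu=(\uu_d,\ldots,\uu_2)$ denotes a system in $\Z[y_1,\ldots,y_m]$, where $\uu_\ell=(u_{\ell,1},\ldots,u_{\ell,r_\ell})$ has degree at most $\ell$. We write $\UU_\ell$ for its degree $\ell$ part and $\Gamma_\ell$ for its polarisation.

Given $a,b\in\C^m$ and $1\le\kappa\le d$, let $\uu^\sharp_\kappa$ be the list of all $\partial_a^i\partial_b^ju_{\ell,r}$ with $i+j=\ell-\kappa$. It has at most $dR$ members, each of degree at most $\kappa$. The next lemma is needed only for Theorem \ref{almost}. For generic derivatives of a single form, compare \cite{KLP}.

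\begin{lem}\label{generic}
Let $E\subseteq\C^m$ be a subspace with $\fb(\UU_\ell|_E)\ge B\ge dR$ for all $\ell$. For $(a,b)$ in a non-empty Zariski open set, the linear parts of $\uu_1^\sharp$ are linearly independent on $E$, and for $\kappa\ge2$ the polarisation of $\uu_\kappa^\sharp$ has $\gr\ge B-dR$ on $E^\kappa$.
\end{lem}

\begin{proof}
Fix $\kappa$ and a non-zero vector $\lambda=(\lambda_{\ell,r,i,j})$. Let $Z_\lambda\subseteq\C^{2m}\times E^{\kappa-1}$ consist of the points $(a,b,h)$ such that
$$
\sum\lambda_{\ell,r,i,j}\,\Gamma_{\ell,r}(a^i,b^j,h_1,\ldots,h_{\kappa-1},x)=0\qquad\text{for all }x\in E,
$$
where exponents indicate repeated arguments. Give the coordinates of $b$ weight $d+1$ and all others weight $1$. Distinct pairs $(i,j)$ then have distinct weights.

Keep only the heaviest pair that occurs in $\lambda$. The new equations define a cone $Z'$, and $\dim Z_\lambda\le\dim Z'$ because an ideal and its initial ideal have the same dimension. The cone $Z'$ meets the subspace $\{a=b=h_1=\cdots=h_{\kappa-1}\in E\}$ in the singular locus of a non-trivial combination of some $\UU_\ell|_E$. Hence $\codim Z_\lambda\ge B$.

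Let $\lambda$ vary in projective space. For generic $(a,b)$, the set of $(\lambda,h)$ with $(a,b,h)\in Z_\lambda$ has dimension at most $dR-1+(\kappa-1)\dim E-B$. For $\kappa=1$ this means that it is empty, and for $\kappa\ge2$ it gives the stated bound.
\end{proof}

\section{Decomposition of the linear forms}\label{decomp}

Let $K\ge0$. By a \emph{pair} we mean $\pi=(\ell,J)$ with $2\le\ell\le d$, $r_\ell>0$, $J\subseteq[K]$ and $|J|\le\ell$. To a pair we attach the sequence $j_1,\ldots,j_\ell$ that lists the elements of $J$ in increasing order and continues with zeros. Put
\begin{equation}\label{defG}
G_\ell=4d\,8^\ell\binom{2K}{\le\ell}r_\ell R_\ell .
\end{equation}

\begin{defn}
Subspaces $E_0,\ldots,E_K$ of $\C^m$, defined over $\Q$, are \emph{admissible} for $\uu$ if for every pair the restriction of $\Gamma_\ell$ to $E_{j_1}\times\cdots\times E_{j_\ell}$ has $\gr\ge G_\ell+r_\ell$.
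\end{defn}

\begin{prop}\label{classes}
Let $n=m+r_1$ and $\cB_1\ge3$. Let $L_1,\ldots,L_n$ be rational linear forms spanning the dual of $\C^m$, such that any fewer than $\cB_1$ of them are linearly independent. Suppose that
\begin{equation}\label{hypU}
\fb(\UU_\ell)\ge\frac{2r_1}k+d\Big(\frac{4000kd}\ell\Big)^\ell r_\ell R_\ell\qquad(2\le\ell\le d),
\end{equation}
where the first term may be omitted if $\cB_1>2+r_1/k$. Put $K=9d(k+1)$. Then $[n]$ is a disjoint union $I_0\cup\cdots\cup I_K$, with $1\in I_0$, such that
\begin{enumerate}
\item for $j\ge1$, the form $L_1$ is not in the span of the $L_i$ with $i\in I_j$;
\item the spaces $E_j=\bigcap_{i\in I_0\cup I_j}\ker L_i$ $(0\le j\le K)$ are admissible for $\uu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho(I)$ be the rank of $(L_i)_{i\in I}$, so that $|I|\le\rho(I)+r_1$. Among the sets containing $1$, choose $I_0$ to maximise $|I|-(k+1)\rho(I)$. Comparison with $\{1\}$ gives
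\begin{equation}\label{core}
|I_0|-(k+1)\rho(I_0)\ge-k,
\end{equation}
and so $\rho(I_0)\le1+r_1/k$. If $\cB_1>2+r_1/k$, then any $\rho(I_0)+1$ of the forms are independent. In that case $|I_0|=\rho(I_0)$, and \eqref{core} forces $\rho(I_0)=1$.

Since $2K\le36dk$, we have $\binom{2K}{\le\ell}\le(98dk/\ell)^\ell$. Thus, for $r_\ell>0$,
$$
2^\ell(G_\ell+3r_\ell)+2\le5d\Big(\frac{1568kd}\ell\Big)^\ell r_\ell R_\ell\le d\Big(\frac{4000kd}\ell\Big)^\ell r_\ell R_\ell .
$$
As $E_0$ has codimension $\rho(I_0)$, Lemma \ref{basic} gives in both cases
\begin{equation}\label{start}
\gr(\Gamma_\ell|_{E_0^\ell})\ge2^\ell(G_\ell+3r_\ell).
\end{equation}

For $I$ disjoint from $I_0$, maximality gives $|I|\le(k+1)(\rho(I\cup I_0)-\rho(I_0))$. The last factor is the rank of the restrictions $L_i|_{E_0}$ with $i\in I$. By the Rado--Horn theorem \cite{Ho}, a finite family of vectors splits into $k+1$ independent families if each subfamily has size at most $k+1$ times its rank. So $[n]\setminus I_0$ splits into $k+1$ sets, each giving independent forms on $E_0$.

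Colour the members of each set independently and uniformly with $9d$ colours. Let $I_1,\ldots,I_K$ be the resulting classes. Property (1) holds because $L_1$ is non-zero and vanishes on $E_0$.

For (2), extend each of the $k+1$ families to a basis of the dual of $E_0$. Then $E_j$ arises from the corresponding dual basis by deleting the vectors indexed by $I_j$. Fix a pair $(\ell,J)$ and reveal $I_{j_1},\ldots,I_{j_{|J|}}$ in turn. Given the earlier classes, indices fall into the next one independently, with probability at most $1/(8d)$.

At step $i$ we apply Lemma \ref{random} to the $i$-th factor, with
$$
b_i=2^{\ell-i}(G_\ell+3r_\ell)-r_\ell\ge G_\ell+2r_\ell .
$$
The rank is initially at least $2b_1$ by \eqref{start}, and $b_i-r_\ell=2b_{i+1}$. So the condition for this pair fails with probability at most $\ell2^{-G_\ell}\le\ell/G_\ell$. The total over all pairs is at most $\sum_{\ell\ge2}\ell8^{-\ell}<1$, and some colouring succeeds.
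\end{proof}

\section{Initial set-up to prove Theorems \ref{main} and \ref{almost}}\label{setup}

If $\ff_1$ has no integer zero, we put $\mathcal C(\ff;\bt,X)=0$ and there is nothing to prove. Otherwise let $m=n-r_1$, and choose an affine bijection $\Psi=(\psi_1,\ldots,\psi_n)$ from $\Z^m$ onto the set of integer zeros of $\ff_1$. Let $L_i$ be the linear part of $\psi_i$. The linear relations among the $L_i$ are the combinations of $\mathbf F_1$. Hence any fewer than $\cB_1$ of the $L_i$ are independent, and in particular any two are.

Put $\uu_\ell=\ff_\ell\circ\Psi$. Lemma \ref{basic} gives
\begin{equation}\label{loss}
\fb(\UU_\ell)\ge\cB_\ell-2r_1 .
\end{equation}
We use the ranks $\cB_2,\ldots,\cB_d$ only through this inequality.

Let $\mathfrak K=\{y\in\R^m:0\le L_i(y)\le1\text{ for all }i\}$ and $\mathcal I(\tau)=\int_{\mathfrak K}e(\tau\cdot\UU(y))\,dy$. We define
\begin{align*}
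\mu(\infty)&=\int_{\R^R}\mathcal I(\tau)\,e\Big(-\sum_\ell X^{-\ell}\tau_\ell\cdot\bt_\ell\Big)d\tau,\\
\mu(p)&=\Big(1-\frac1p\Big)^{-n}\lim_{j\to\infty}p^{j(R-m)}\#\Big\{y\bmod p^j:\uu(y)\equiv\bt\bmod p^j,\ p\nmid\prod_i\psi_i(y)\Big\},
\end{align*}
and
\begin{equation}\label{defC}
\mathcal C(\ff;\bt,X)=\mu(\infty)\prod_p\mu(p).
\end{equation}
Convergence is proved in Section \ref{major}.

Functions on $\Z$ will be real and supported in $[1,X]$ unless we say otherwise. In particular, we truncate $\Lambda$ to this interval. For such functions put
$$
N_\bt(g_1,\ldots,g_n)=\sum_{\uu(y)=\bt}\prod_{i=1}^ng_i(\psi_i(y)),
$$
so that $\mathcal M_\ff(X;\bt)=N_\bt(\Lambda,\ldots,\Lambda)$. The Gowers norms are given by
$$
\|g\|_{U^s}^{2^s}=X^{-s-1}\sum_{x\in\Z}\sum_{h\in\Z^s}\prod_{\omega\in\{0,1\}^s}g(x+\omega\cdot h).
$$
We also write $\chi(y)=\prod_i1_{[1,X]}(\psi_i(y))$, which is supported on $|y|\ll X$.

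Let $z=\exp(\cL^{1/10})$, and put $\Lambda_z(x)=\prod_{p<z}\frac p{p-1}1_{p\nmid x}$ for $x\in[1,X]$. For all $s\ge2$ and $A>0$ one has
\begin{equation}\label{Leng}
\|\Lambda-\Lambda_z\|_{U^s}\ll_{s,A}\cL^{-A},
\end{equation}
with an ineffective constant. This is due to Leng \cite{L} and rests on the inverse theorem of \cite{LSS}. More precisely, Leng compares $\Lambda$ with $\Lambda_z$ corrected for a possible exceptional character of conductor $q$. The correction has norm $O(q^{-c})$ by \cite{TT}, which is acceptable by Siegel's theorem.

Our theorems follow from \eqref{Leng} and the next two propositions.

\begin{prop}\label{vN}
Fix $i\in[n]$. There are $s\ge2$ and $c,C>0$ such that the following holds whenever $|g_1|,\ldots,|g_n|\le1$.
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{main}, we have
$$N_\bt(g_1,\ldots,g_n)\ll X^{m-D}\cL^C\|g_i\|_{U^s}^c .$$
\item Under the hypotheses of Theorem \ref{almost}, we have
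$$\sum_\bt|N_\bt(g_1,\ldots,g_n)|\ll X^m\cL^C\|g_i\|_{U^s}^c .$$
\end{enumerate}
\end{prop}

\begin{prop}\label{model}
Under the hypotheses of either theorem, we have for every $A>0$
$$
N_\bt(\Lambda_z,\ldots,\Lambda_z)=\big(\mathcal C(\ff;\bt,X)+O(\cL^{-A})\big)X^{m-D}.
$$
\end{prop}

\section{Technical estimates}\label{tech}

We use the box inequality, which follows from $s$ applications of Cauchy--Schwarz. If $h_1,\ldots,h_s$ range over finite sets, and $b_i$ is a complex function bounded by $1$ and independent of $h_i$, then
\begin{equation}\label{box}
\Big|\E_h\,g(h)\prod_{i=1}^sb_i(h)\Big|^{2^s}\le\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^s}g_\omega(h_1^{\omega_1},\ldots,h_s^{\omega_s}).
\end{equation}
Here $g_\omega$ is $g$ or $\bar g$ according as $\sum\omega_i$ is even or odd.

We also need Birch's estimate \cite{B}, in the form with logarithmic losses given in \cite[Lemma 3.6]{LZ}. The range $Y\gg H^{r\ell/(r+1)}$, which is excluded there, is covered by Dirichlet's theorem.

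\begin{lem}\label{Birch}
Let $\mathbf G$ be a system of $r$ integral forms of degree $\ell\ge2$ in $M$ variables, with Birch rank at least $G>0$. Let $\beta\in\R^r$, and let $p$ be a real polynomial of degree less than $\ell$. Suppose that $|\E_{h\in[H]^M}e(\beta\cdot\mathbf G(h)+p(h))|\ge\delta>0$. Then there is a positive integer $q\ll Y$ with $\|q\beta\|\ll YH^{-\ell}$, where
$$
Y=\big(\delta^{-1}(\log3H)^M\big)^{2^{\ell-1}(\ell-1)r/G}.
$$
The implied constants depend only on $\mathbf G$ and $G$.
\end{lem}

In the next two results $\uu$ is any system as in Section \ref{ranks}, and $E_0,\ldots,E_K$ are admissible for it. Let $\LL_0=\Z^m$, and for $j\ge1$ let $\LL_j$ be a subgroup of $\Z^m$ containing $E_j\cap\Z^m$. Put $\LL=\LL_0\times\cdots\times\LL_K$, and let $N$ be its rank. For $\vv=(v_0,\ldots,v_K)\in\LL$ and a pair $\pi=(\ell,J)$, set
$$
\mathbf p_\pi(\vv)=\Big(\prod_{j\in J}\Delta_{v_j}\Big)\uu_\ell(v_0).
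$$
These are $r_\ell$ integer polynomials of degree at most $\ell$. Each of their monomials involves every $v_j$ with $j\in J$, and no other $v_j$ with $j\ge1$.

A \emph{weight} is a product $w=w_1w_2$ of functions on $\LL$ of the following kinds. The factor $w_1$ is bounded by $1$ and invariant under translation by $\prod_j(E_j\cap\Z^m)$. The factor $w_2$ is supported on $|\vv|\ll X$. It is a linear phase $e(\xi\cdot\vv)$ times the indicator function of $O(1)$ conditions, each confining an integral linear form to an interval of length $O(X)$. By Fourier inversion, $w_2$ is an integral of linear phases against a measure of total variation $\cL^{O(1)}$.

For $\alpha=(\alpha_\pi)$ with $\alpha_\pi\in(\R/\Z)^{r_\ell}$, put
$$
\Theta(\vv)=\sum_\pi\alpha_\pi\cdot\mathbf p_\pi(\vv),\qquad S(\alpha)=X^{-N}\sum_{\vv\in\LL}w(\vv)e(\Theta(\vv)).
$$

\begin{prop}\label{large}
There is a constant $C$ with the following property. For $0<\delta\le1$ there are numbers $Q_\ell\ge1$, independent of $w$ and $\alpha$, with
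\begin{equation}\label{Qprod}
\prod_{\pi=(\ell,J)}Q_\ell^{r_\ell+1}\le(\cL^C/\delta)^{2/3}.
\end{equation}
If $|S(\alpha)|\ge\delta$, then for every pair $\pi=(\ell,J)$ there is a positive integer $q_\pi\le Q_\ell$ with $\|q_\pi\alpha_\pi\|\le Q_\ell X^{-\ell}$.
\end{prop}

\begin{proof}
Put $\Xi=\cL^C/\delta$ and
$$
Y_\ell=\Xi^{2^{2\ell-1}\ell r_\ell/G_\ell},\qquad A_\ell=\prod_{i=\ell}^dY_i^{\binom K{\le i-\ell}},\qquad Q_\ell=A_\ell^{d+1},
$$
with $Y_\ell=1$ if $r_\ell=0$. For $r_\ell>0$ we have $(d+1)(r_\ell+1)\le3dr_\ell$. So the exponent of $Y_i$ on the left of \eqref{Qprod} is at most
$$
3d\sum_{\ell=2}^ir_\ell\binom K{\le\ell}\binom K{\le i-\ell}\le3dR_i\binom{2K}{\le i}.
$$
By \eqref{defG}, the exponent of $\Xi$ is at most $\frac38\sum_{i\ge2}i2^{-i}=\frac9{16}$. This proves \eqref{Qprod}.

Write $(\ell',J')\succeq(\ell,J)$ if $J'\supseteq J$ and $|J'\setminus J|\le\ell'-\ell$. This is a partial order on pairs. By downward induction on $\ell$ we construct positive integers $n_\pi\le Y_\ell$ such that
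\begin{equation}\label{claim}
\operatorname{dist}(\alpha_\pi,q_\pi^{-1}\Z^{r_\ell})\le A_\ell^dX^{-\ell},\qquad\text{where }q_\pi=\prod_{\pi'\succeq\pi}n_{\pi'} .
\end{equation}
This suffices, because $q_\pi\le A_\ell$.

Fix $\pi=(\ell,J)$, and put
$$
q=\prod_{\pi'\succ\pi}n_{\pi'},\qquad B=A_\ell/Y_\ell,\qquad T=(qB^d)^{1/\ell}.
$$
Then $q\le B$, and so $q\le T$. For $\pi'=(\ell',J')\succ\pi$ we have $q_{\pi'}\mid q$ and $A_{\ell'}\le B$. Hence $\alpha_{\pi'}$ lies within $B^dX^{-\ell'}$ of $q^{-1}\Z^{r_{\ell'}}$. If $T>X$, then $1/q<B^dX^{-\ell}$, and \eqref{claim} holds with $n_\pi=1$. We may therefore assume that $H=\lfloor X/T\rfloor\ge1$.

Fix bases of the lattices $E_j\cap\Z^m$. For $1\le i\le\ell$, let $h_i\in E_{j_i}\cap\Z^m$ have coordinates in $[H]$. Let $\iota(h)\in\LL$ be obtained by placing $qh_1,h_2,\ldots,h_\ell$ in the components $j_1,\ldots,j_\ell$, adding those that share a component. Then $|\iota(h)|\ll X$, and $w_1$ is invariant under $\iota(h)$. Translate the sum $S(\alpha)$ by $\iota(h)$, average over $h$, and expand $w_2$ into linear phases. We find $\vv$ with $|\vv|\ll X$ and a vector $\xi$ such that
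\begin{equation}\label{local}
\big|\E_h\,e\big(\Theta(\vv+\iota(h))+\xi\cdot h\big)\big|\ge\delta\cL^{-O(1)}.
\end{equation}

Call a monomial in $h$ \emph{full} if it involves each of $h_1,\ldots,h_\ell$. A monomial of $\mathbf p_{\pi'}$ can produce a full one only if $J'\supseteq J$ and its degree in $v_0$ is at least $\ell-|J|$. This forces $\pi'\succeq\pi$. For $\pi'=\pi$ the full part is multilinear and independent of $\vv$. Taking $\vv=0$ and differencing in each $h_i$ shows that it equals $q\Gamma_\ell(h_1,\ldots,h_\ell)$.

Now let $\pi'\succ\pi$. Consider a full monomial of total degree $\kappa$ and degree $j\ge1$ in $h_1$, so that $\kappa\ge\ell+j-1$. Its coefficients in $\mathbf p_{\pi'}(\vv+\iota(h))$ are multiples of $q$ of size $O(q^jX^{\ell'-\kappa})$. After multiplication by $\alpha_{\pi'}$, their distance from an integer is
$$
\ll q^jB^dX^{-\kappa}\le(T/X)^\kappa\le H^{-\kappa}.
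$$
These terms therefore contribute a factor $e(P(h/H))$, where $P$ is a polynomial with bounded coefficients. After a smooth cut-off, $e(P)$ is given on the unit cube by a Fourier series whose coefficients have bounded absolute sum. So we may discard this factor in \eqref{local}, at the price of changing $\xi$.

Since $\ell\ge2$, each remaining term of the phase other than $q\alpha_\pi\cdot\Gamma_\ell(h)$ is independent of some $h_i$. By \eqref{box},
$$
\E_{h,h'}\,e\big(q\alpha_\pi\cdot\Gamma_\ell(h_1-h_1',\ldots,h_\ell-h_\ell')\big)\ge\delta^{2^\ell}\cL^{-O(1)}.
$$
By admissibility and Lemma \ref{basic}(4), the system $\Gamma_\ell(h)$ has Birch rank at least $G_\ell$. Fix a suitable $h'$ and apply Lemma \ref{Birch}. None of the implied constants so far depends on $C$. So for large $C$ we obtain $n_\pi\le Y_\ell$ with
$$
\|n_\pi q\alpha_\pi\|\le Y_\ell T^\ell X^{-\ell}=qY_\ell B^dX^{-\ell}.
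$$
As $Y_\ell B^d\le A_\ell^d$, this gives \eqref{claim}.
\end{proof}

\begin{cor}\label{mean}
Let $\mathcal P$ be a set of pairs, and put $D(\mathcal P)=\sum_{(\ell,J)\in\mathcal P}\ell r_\ell$. Let $\mathfrak a$ be a measurable subset of the torus on which $\alpha_\pi=0$ for $\pi\notin\mathcal P$. Then
$$
\int_{\mathfrak a}|S(\alpha)|\,d\alpha\ll X^{-D(\mathcal P)}\cL^C\sup_{\mathfrak a}|S|^{1/3}.
$$
\end{cor}

\begin{proof}
The conclusion of Proposition \ref{large} confines $\alpha_\pi$ to a set of measure $O(Q_\ell^{r_\ell+1}X^{-\ell r_\ell})$. So $|S|\ge\delta$ on a set of measure $O(X^{-D(\mathcal P)}(\cL^C/\delta)^{2/3})$. Integrate over $\delta$, noting that $S\ll1$.
\end{proof}

The last lemma is a standard form of the generalised von Neumann theorem (compare \cite{GT}).

\begin{lem}\label{dense}
Let $\phi_0,\ldots,\phi_t$ be integral affine-linear forms on $\Z^N$, with $N\ge2$, whose linear parts span the dual space. Suppose that the linear part of $\phi_0$ is not a multiple of that of any other $\phi_i$. Then there is $s\ge2$ such that
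$$
\sum_{v\in\Z^N}e(\Theta(v))\prod_{i=0}^tg_i(\phi_i(v))\ll X^N\|g_0\|_{U^s},
$$
uniformly for $|g_i|\le1$ and real polynomials $\Theta$ of degree at most $d$.
\end{lem}

\begin{proof}
The integral linear forms not proportional to the linear part of $\phi_0$ are Zariski dense. So the powers of finitely many of them span all polynomials of degree at most $d$. Thus $e(\Theta)$ is a product of complex functions, bounded by $1$, of these fixed forms.

Choose coordinates on $\Z^N$, none of them proportional to the linear part of $\phi_0$. Insert redundant cut-offs $|v_j|\ll X$, and restrict all the functions to intervals of length $O(X)$. The sum is now a sum of a product $\prod_{i=0}^sg_i(\phi_i(v))$ over a longer list of forms. We may regard it as a sum over $(\Z/p\Z)^N$, for a sufficiently large prime $p\asymp X$.

For $i\ge1$ choose a fixed integer vector $w_i$ along which $\phi_i$ is constant and $\phi_0$ is not. Replace $v$ by $v+\sum h_iw_i$, and average over $h\in(\Z/p\Z)^s$. The result follows from \eqref{box} and H\"older's inequality.
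\end{proof}

\section{Hardy--Littlewood circle method: the uniform part}\label{uniform}

In proving Proposition \ref{vN} we may suppose that $i=1$.

\subsection{Proof of part (1)}
By \eqref{loss} we may apply Proposition \ref{classes}. For $j\ge1$ let
$$
\LL_j=\{v\in\Z^m:L_i(v)=0\text{ for }i\in I_j\},
$$
and let $m_j$ be its rank. For $0\le j\le K$ put
\begin{gather*}
W_j(y)=\chi(y)1_{\uu(y)=\bt}\prod_{i\notin I_1\cup\cdots\cup I_j}g_i(\psi_i(y)),\\
\Sigma_j=\sum_{v_0\in\LL_0}\cdots\sum_{v_j\in\LL_j}\ \prod_{\omega\in\{0,1\}^j}W_j(v_0+\omega_1v_1+\cdots+\omega_jv_j).
\end{gather*}
Then $\Sigma_0=N_\bt(g_1,\ldots,g_n)$. The $2^j$ points in this product all satisfy $\uu=\bt$ if and only if
\begin{equation}\label{cube}
\mathbf p_{(\ell,\emptyset)}=\bt_\ell,\qquad\mathbf p_{(\ell,J)}=\mathbf 0\quad(\emptyset\ne J\subseteq[j],\ |J|\le\ell).
\end{equation}
These equations have total degree $D_j=\sum_{\ell\ge2}\ell r_\ell\binom j{\le\ell}$.

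In $\Sigma_{j-1}$, fix $v_1,\ldots,v_{j-1}$ and the coset of $v_0$ modulo $\LL_j$. The factors with $i\in I_j$ are then constant. Cauchy--Schwarz gives
\begin{equation}\label{CS}
\Sigma_{j-1}^2\le\mathcal N_j\Sigma_j,
\end{equation}
where $\mathcal N_j$ is the number of choices of the fixed data that support a non-zero term.

There are $O(X^{m-m_j})$ cosets meeting the support of $\chi$. The vectors $v_1,\ldots,v_{j-1}$ have size $O(X)$, and satisfy the equations $\mathbf p_{(\ell,J)}=\mathbf 0$ with $J\subseteq[j-1]$ and $|J|=\ell$. These equations do not involve $v_0$, and their total degree is
$$
\sum_{\ell\ge2}\ell r_\ell\binom{j-1}\ell=2D_{j-1}-D_j .
$$
Count their solutions in $\LL$ by orthogonality and Corollary \ref{mean}, taking the indicator function of a box as the weight. After dividing out the components that do not occur, we get
$$
\mathcal N_j\ll X^{m-m_j}\cdot X^{m_1+\cdots+m_{j-1}-2D_{j-1}+D_j}\cL^C .
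$$
Put $\sigma_j=\Sigma_jX^{D_j-m-m_1-\cdots-m_j}$. Then \eqref{CS} reads $\sigma_{j-1}^2\ll\cL^C\sigma_j$, whence
\begin{equation}\label{iterate}
\sigma_0^{2^K}\ll\cL^{O(1)}\sigma_K .
\end{equation}

Write $v_\omega=v_0+\sum_{j\ge1}\omega_jv_j$ for $\omega\in\{0,1\}^K$, and take
$$
w_1=\prod_\omega\prod_{i\in I_0}g_i(\psi_i(v_\omega)),\qquad w_2=\prod_\omega\chi(v_\omega).
$$
This is a weight, since the $L_i$ with $i\in I_0$ vanish on every $E_j$. By \eqref{cube}, orthogonality and Corollary \ref{mean},
$$
\sigma_K\le X^{D_K}\int|S(\alpha)|\,d\alpha\ll\cL^C\sup|S|^{1/3}.
$$

We claim that on $\LL$ the form $L_1(v_0)$ is not a multiple of $L_i(v_\omega)$ for any $(i,\omega)\ne(1,0)$. For $i\ne1$ this follows from pairwise independence. For $i=1$ it holds because $L_1$ vanishes on no $\LL_j$, by Proposition \ref{classes}(1). Lemma \ref{dense} now gives $\sup|S|\ll\|g_1\|_{U^s}$. With \eqref{iterate}, this proves part (1). \qed

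\subsection{Proof of part (2)}
There is a function $\varphi:\Z^R\to\{\pm1\}$ such that
$$
\sigma:=X^{-m}\sum_\bt|N_\bt(g_1,\ldots,g_n)|=X^{-m}\sum_y\chi(y)\varphi(\uu(y))\prod_ig_i(\psi_i(y)).
$$
Apply Lemma \ref{generic} with $E=\ker L_1$ and $B=5d^48^dR^2-2$. We can choose $a,b\in\Z^m$ in the resulting open set so that, for $2\le i\le n$, the vector $a_i=L_i(b)a-L_i(a)b$ has $c_i=L_1(a_i)\ne0$. Clearly $L_i(a_i)=0$.

Apply Cauchy--Schwarz along $\Z a_2,\ldots,\Z a_n$ as in \eqref{CS}, this time counting the fixed data trivially. We obtain
\begin{equation}\label{CS2}
\sigma^{2^{n-1}}\ll X^{1-n}\sum_{|h|\ll X}|\mathcal A_h|,
\end{equation}
where $h=(h_2,\ldots,h_n)\in\Z^{n-1}$ and
$$
\mathcal A_h=X^{-m}\sum_y\prod_{\omega\in\{0,1\}^{n-1}}\chi(y_\omega)\varphi(\uu(y_\omega))g_1(\psi_1(y_\omega)),\qquad y_\omega=y+\sum_i\omega_ih_ia_i .
$$
By Taylor's formula, $\uu(y_\omega)$ is determined by $h$, $\omega$ and the values $\uu^\sharp(y)=(\uu^\sharp_\kappa(y))_{1\le\kappa\le d}$. Hence
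$$
\mathcal A_h=X^{-m}\sum_y\varphi_h(\uu^\sharp(y))\,g_h(\psi_1(y))\,\chi_h(y),\qquad g_h(x)=\prod_\omega g_1\Big(x+\sum_i\omega_ic_ih_i\Big).
$$
Here $|\varphi_h|\le1$, and $\chi_h$ confines $\psi_1$ to $[1,X]$ and each other $\psi_i$ to a subinterval of $[1,X]$.

Let $r_\kappa^\sharp$ be the length of $\uu_\kappa^\sharp$, and put $D^\sharp=\sum_{\kappa\ge1}\kappa r^\sharp_\kappa$. The vector $\uu^\sharp(y)$ takes $O(X^{D^\sharp})$ values, so
\begin{equation}\label{pairs}
\mathcal A_h^2\ll X^{D^\sharp-2m}\sum_{\uu^\sharp(y)=\uu^\sharp(y')}g_h(\psi_1(y))g_h(\psi_1(y'))\chi_h(y)\chi_h(y').
\end{equation}
The equations with $\kappa=1$ define a lattice of rank $2m-r_1^\sharp$. On this lattice we apply Section \ref{tech}, with $K=0$, to the system $\uu_\kappa^\sharp(y)-\uu_\kappa^\sharp(y')$ $(2\le\kappa\le d)$.

Take $E_0=E'\times\{0\}$, where $E'\subseteq E$ is the common kernel of the linear parts of $\uu_1^\sharp$. By Lemmas \ref{generic} and \ref{basic}(2), the polarisations on $E_0$ have
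$$
\gr\ge B-dR-d^2R\ge4d\,8^d(dR)(d^2R)+dR .
$$
So $E_0$ is admissible, and the summand in \eqref{pairs} is a weight.

Next we check the hypothesis of Lemma \ref{dense} for $\phi_0=\psi_1(y)$. Restricting to $y=y'$ shows that $L_1(y)$ could be a multiple only of $L_1(y')$, and then would equal it. This does not happen, because $L_1$ is outside the span of the linear parts of $\uu_1^\sharp$. Corollary \ref{mean} and Lemma \ref{dense} therefore give $\mathcal A_h^2\ll\cL^C\|g_h\|_{U^s}^{1/3}$.

Finally, since the $c_i$ are non-zero integers,
$$
X^{1-n}\sum_h\|g_h\|_{U^s}^{2^s}\le\|g_1\|_{U^{s+n-1}}^{2^{s+n-1}} .
$$
Part (2) follows from \eqref{CS2} and H\"older's inequality. \qed

\section{Hardy--Littlewood circle method: the main term}\label{major}

Here we use Section \ref{tech} with $K=0$ and $E_0=\C^m$. This space is admissible under the hypotheses of either theorem, by \eqref{loss} and Lemma \ref{basic}(3). Thus $S(\alpha)=X^{-m}\sum_yw(y)e(\alpha\cdot\uu(y))$. By \eqref{Qprod},
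\begin{equation}\label{Qsmall}
\prod_{\ell:\,r_\ell>0}Q_\ell\le(\cL^C/\delta)^{1/3}.
\end{equation}

For a periodic function $\phi$ on $\Z^m$ and $\gamma\in(\Q/\Z)^R$, put
$$
\mathcal S_\phi(\gamma)=\E_y\,\phi(y)e(\gamma\cdot(\uu(y)-\bt)),\qquad\mathfrak S(\phi)=\sum_\gamma\mathcal S_\phi(\gamma),
$$
where $y$ runs over a full period. Let $\mathcal S^*(\gamma)$ be the supremum of $|\mathcal S_\phi(\gamma)|$ over the characters $\phi(y)=e(\xi\cdot y)$ with $\xi\in\Q^m$. Only those with $(\ord\gamma)\xi\in\Z^m$ give a non-zero value.

\begin{lem}\label{tails}
For $Z\ge1$ we have
$$
\sum_{\ord\gamma>Z}\mathcal S^*(\gamma)+\int_{|\tau|>Z}|\mathcal I(\tau)|\,d\tau\ll Z^{-1/2}.
$$
\end{lem}

\begin{proof}
It is enough to treat the ranges $Z<\ord\gamma\le2Z$ and $Z<|\tau|\le2Z$ for large $Z$. Values below $2Z^{-R-2}$ contribute $O(1/Z)$. Let $\delta\ge Z^{-R-2}$, and use Proposition \ref{large} with $X=Z^{R+4}$. Then $Q_\ell\le X$ by \eqref{Qsmall}.

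Suppose that $\mathcal S^*(\gamma)\ge2\delta$. For a suitable weight $1_{[1,X]^m}(y)e(\xi\cdot y)$ we have $|S(\gamma)|\ge2\delta-O(Z/X)\ge\delta$. So there are $q_\ell\le Q_\ell$ with $\|q_\ell\gamma_\ell\|\le1/X$. Since $\ord\gamma\le2Z$, this forces $q_\ell\gamma_\ell=0$.

Suppose that $|\mathcal I(\tau)|\ge2\delta$. With $w=\chi$ and $\alpha_\ell=\tau_\ell X^{-\ell}$ we have $S(\alpha)=\mathcal I(\tau)+O(Z/X)$. So $\|q_\ell\alpha_\ell\|\le Q_\ell X^{-\ell}$ for some $q_\ell\le Q_\ell$. Since $|q_\ell\alpha_\ell|<1/2$, this gives $|\tau_\ell|\le Q_\ell$.

By \eqref{Qprod}, the number of such $\gamma$ and the measure of such $\tau$ are $O((\cL^C/\delta)^{2/3})$. By \eqref{Qsmall}, there are none unless $\delta\le\cL^CZ^{-3}$. Integration over $\delta$ gives the bound $O(\cL^C/Z)$, and here $\cL\ll\log Z$.
\end{proof}

Write $N(\phi)=X^{D-m}\sum_{\uu(y)=\bt}\chi(y)\phi(y)$.

\begin{lem}\label{periodic}
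If $\phi$ has period $M$ and $|\phi|\le1$, then
$$
N(\phi)=\mu(\infty)\mathfrak S(\phi)+O\big(M^{m+1}X^{-1/(4R+8)}\big).
$$
\end{lem}

\begin{proof}
By Fourier expansion it suffices to treat a character $\phi$, with $M$ in place of $M^{m+1}$. Take $w=\chi\phi$ and $Z=X^{1/(2R+4)}$. Then $N(\phi)=X^D\int S(\alpha)e(-\alpha\cdot\bt)\,d\alpha$. Let the major arcs consist of the points
$$
\alpha_\ell=\gamma_\ell+\tau_\ell X^{-\ell},\qquad\ord\gamma\le Z,\quad|\tau|\le Z .
$$
They are disjoint for large $X$. Off these arcs we have $|S|\le\cL^CZ^{-3}$, by Proposition \ref{large} and \eqref{Qsmall}. By Corollary \ref{mean}, the minor arcs contribute $O(\cL^{2C}/Z)$.

On the major arcs, split $y$ into classes modulo $M\ord\gamma$ and compare each sum with an integral. This gives
$$
S(\alpha)e(-\gamma\cdot\bt)=\mathcal S_\phi(\gamma)\mathcal I(\tau)+O(MZ^2/X).
$$
The error contributes $O(MZ^{2R+3}/X)=O(M/Z)$ in total. By Lemma \ref{tails}, completing the sum over $\gamma$ and the integral over $\tau$ costs $O(Z^{-1/2})$.
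\end{proof}

\subsection{Singular series}
The terms of $\mathfrak S(\phi)$ with $q\gamma=0$ sum to $q^R\,\E_y\phi(y)1_{\uu(y)\equiv\bt\bmod q}$. Hence $\mathfrak S$, like $N$, is a positive linear functional.

For $\phi$ of period $p$, let $\mathfrak S_p(\phi)$ be the part of $\mathfrak S(\phi)$ in which $\ord\gamma$ is a power of $p$, including $\gamma=0$. Suppose that $\phi_p$ has period $p$ for each $p$, and equals $1$ for almost all $p$. Then $\mathfrak S(\prod_p\phi_p)=\prod_p\mathfrak S_p(\phi_p)$ by the Chinese remainder theorem.

Let $\epsilon_p$ be the sum of $\mathcal S^*(\gamma)$ over the non-zero $\gamma$ of $p$-power order. Lemma \ref{tails} gives $\sum_{p\ge Z}\epsilon_p\ll Z^{-1/2}$. Let $\vartheta_p(y)$ be the indicator function of $p\mid\psi_1(y)\cdots\psi_n(y)$. The Fourier coefficients of $1-\vartheta_p=\prod_i(1-1_{p\mid\psi_i})$ have absolute sum at most $2^n$. Also $\E\vartheta_p=n/p+O(p^{-2})$, since the $L_i$ are pairwise independent. Therefore
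\begin{equation}\label{factors}
\begin{gathered}
\mathfrak S_p(1)=1+O(\epsilon_p),\qquad\mathfrak S_p(\vartheta_p)\ll p^{-1}+\epsilon_p,\\
\mu(p)=(1-1/p)^{-n}\mathfrak S_p(1-\vartheta_p)=1+O(p^{-2}+\epsilon_p).
\end{gathered}
\end{equation}
Together with Lemma \ref{tails}, this shows that \eqref{defC} converges absolutely and is bounded.

\begin{proof}[Proof of Proposition \ref{model}]
We use Brun's pure sieve. Put $\Phi=\prod_{p<z}(1-\vartheta_p)$. Let $\Phi_j$ be the sum of all products of $j$ distinct $\vartheta_p$ with $p<z$, and let $\nu=\lceil\cL^{1/2}\rceil$. Bonferroni's inequalities give
$$
\Big|\Phi-\sum_{j<\nu}(-1)^j\Phi_j\Big|\le\Phi_\nu .
$$
The number of products in $\Phi_0,\ldots,\Phi_\nu$, and their periods, are at most $z^\nu=X^{o(1)}$. Apply the positive functionals $N$ and $\mathfrak S$ to this inequality, and use Lemma \ref{periodic} on each product. We get
$$
N(\Phi)=\mu(\infty)\mathfrak S(\Phi)+O\big(\mathfrak S(\Phi_\nu)+X^{-1/(5R+10)}\big).
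$$
By \eqref{factors} we have $\mathfrak S(\Phi_\nu)\ll(C\log\cL)^\nu/\nu!$, which decays faster than any power of $\cL$.

Multiply through by $\prod_{p<z}(1-1/p)^{-n}\ll\cL^n$. The left side becomes $X^{D-m}N_\bt(\Lambda_z,\ldots,\Lambda_z)$. By \eqref{factors}, the main term becomes
$$
\mu(\infty)\prod_{p<z}\mu(p)\prod_{p\ge z}\mathfrak S_p(1)=\mathcal C(\ff;\bt,X)+O(z^{-1/2}).\qedhere
$$
\end{proof}

\section{Conclusions and further remarks}\label{concl}

\begin{proof}[Proof of Theorems \ref{main} and \ref{almost}]
The difference
$$
\mathcal E(\bt)=N_\bt(\Lambda,\ldots,\Lambda)-N_\bt(\Lambda_z,\ldots,\Lambda_z)
$$
telescopes into $n$ terms. In each term one argument is $\Lambda-\Lambda_z$, and all the arguments are $O(\cL)$. Under the hypotheses of Theorem \ref{main}, Proposition \ref{vN}(1) and \eqref{Leng} give $\mathcal E(\bt)\ll X^{m-D}\cL^{-A}$.

Under those of Theorem \ref{almost}, Proposition \ref{vN}(2) gives $\sum_\bt|\mathcal E(\bt)|\ll X^m\cL^{-2A}$. So $|\mathcal E(\bt)|\le X^{m-D}\cL^{-A}$ with $O(X^D\cL^{-A})$ exceptions. In both cases Proposition \ref{model} completes the proof.
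\end{proof}

Deleting the higher prime powers changes $\Lambda$ by $O(X^{-c})$ in the $U^s$ norm, with $c=c(s)>0$. Both theorems therefore hold when only prime solutions are counted.

\emph{Positivity.} Let $\bt=\mathbf 0$, and assume the local conditions stated after Theorem \ref{main}. A non-singular zero of $\ff$ in $(\Z_p^\times)^n$ is the image under $\Psi$ of a non-singular zero of $\uu$ in $\Z_p^m$. So $\mu(p)>0$ by Hensel's lemma. Since $\mathcal I$ is integrable, the image under $\UU$ of Lebesgue measure on $\mathfrak K$ has a continuous density, whose value at $\mathbf 0$ is $\mu(\infty)$. As $\UU$ has a non-singular zero in the interior of $\mathfrak K$, this value is positive by the implicit function theorem. By \eqref{factors}, $\mathcal C(\ff)>0$.

\emph{Sharpness.} Take a system with $\mathcal C(\ff)>0$, and adjoin two new variables and the equation $x_{n+1}-x_{n+2}=2$. Then $\cB_1=2$, and \eqref{HL} would be the Hardy--Littlewood conjecture for twin primes.

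Next take linear forms $F_{1,1},\ldots,F_{1,r_1}$ with $\cB_1\ge3$ and no local obstruction to prime zeros. Adjoin new variables $w_1,\ldots,w_{r_1}$ and the quadratic form $\sum_rw_rF_{1,r}$. It has $\cB_2=2r_1$, and it vanishes at every solution of the linear equations. By \cite{GT,GT2,GTZ} the count has order $X^{n-r_1}$, whereas \eqref{HL} would give $O(X^{n-r_1-2})$. So the term $2r_1$ in Theorem \ref{main} cannot be replaced by $(2-\varepsilon)r_1$.

\emph{Non-singular systems.} Suppose that the Jacobian of $(\mathbf F_d,\ldots,\mathbf F_1)$ has full rank at each non-zero complex zero. Then the same is true of $\UU$. The singular locus of a non-trivial combination of $\UU_\ell$ meets the zero set of $R-1$ complementary forms only at the origin. Hence $\fb(\UU_\ell)\ge m-R+1$, and we may use this in place of \eqref{loss}. If $\cB_1\ge3$, then \eqref{HL} holds as soon as
$$
n\ge r_1+2r_1/k+d(4000k)^dR^2+R
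$$
for some $k\ge1$. Thus $r_1+O_{d,R}(1+r_1^{d/(d+1)})$ variables suffice.

\emph{What remains.} We expect that the exceptional set in Theorem \ref{almost} can be removed, but the argument for Theorem \ref{main} cannot do this. Consider the cone $y_1^2+\cdots+y_{m-1}^2=y_m^2$. The edges of a real parallelepiped with its vertices on this cone are pairwise orthogonal for the Lorentz form, so they lie in at most $m+1$ directions. For linear forms in general position, each direction removes at most $m-1$ of them. That method therefore needs a rank of order at least $\sqrt{r_1}$ on the linear space.

\end{document}
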